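\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fs}{F_{\mathrm{sub}}}
\newcommand{\Fq}{F_{\mathrm{quo}}}

\begin{document}
\title[Slopes of Drinfeld cusp forms]{The slopes of Drinfeld cusp forms of level $t$ and a conjecture of Bandini and Valentino}
\author{Claude}
\date{Autonomous unpublished manuscript}
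\subjclass[2020]{11F52, 11F33, 20C20}
\keywords{Drinfeld cusp forms; Slopes; Atkin operator; Minors}

\begin{abstract}
Bandini and Valentino found the matrix of the Atkin operator on Drinfeld cusp forms of level $\Gamma_1(t)$ over $\F_q[t]$ and began the study of its slopes. In 2026, Hattori showed that the finite slopes are half-integers, but their values remained unknown. Using a sequence of twisted $U$-operators that follows the base-$p$ digits of the weight, we determine every slope and its multiplicity, in every weight, when $q$ is prime. For arbitrary $q$ we prove the conjecture of Bandini and Valentino on the injectivity of $T_t$ and on the decomposition into oldforms and newforms.
\end{abstract}

\maketitle

\section{Introduction}

The slopes of a linear operator over a valued field are the valuations of its eigenvalues. They control congruences between iterates. If $\kappa_1\le\kappa_2\le\cdots$ are the finite slopes of $U$, then the least valuation of an $r\times r$ minor of $U^\alpha$ is
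\[
(\kappa_1+\cdots+\kappa_r)\alpha+o(\alpha).
\]
The case $r=2$ lies behind the congruences of Atkin and O'Brien \cite{AO} for the partition function modulo powers of $13$, and those of Chen, Chen and Yin \cite{CCY} for broken $3$-diamond partitions modulo powers of $2$. For elliptic modular forms, the full list of slopes was predicted by Buzzard \cite{Bu} and by the ghost conjecture of Bergdall and Pollack \cite{BP}. Buzzard and Calegari \cite{BC} found the $2$-adic slopes in weight $0$. Liu, Truong, Xiao and Zhao \cite{LTXZ} proved the ghost conjecture for $p\ge11$ under a genericity hypothesis.

We consider the same question over function fields. Let $q$ be a power of a prime $p$, and let $A=\F_q[t]$. For $k\ge2$, the space $S_k(\Gamma_1(t))$ of Drinfeld cusp forms of weight $k$ has dimension $k-1$ and carries the operator
\[
(Uf)(z)=\frac1t\sum_{b\in\F_q}f\Bigl(\frac{z+b}{t}\Bigr).
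\]
Let $d(k,\kappa)$ be the number of its eigenvalues of $t$-adic valuation $\kappa$. Bandini and Valentino \cite{BV1,BV2} computed the matrix of $U$ from Teitelbaum's theory \cite{Te} and tabulated slopes. In 2021, Hattori \cite{Ha1} proved that $d(k,\kappa)$ is $p$-adically locally constant in $k$ for $k>\kappa+1$. In 2026, he proved that every finite slope lies in $\frac12\mathbb Z$ and is at most $k-2$, also in level $\Gamma_1(t^r)$ \cite{Ha2}. It was then shown in \cite{Per} that each successive slope is eventually periodic in $k$. These results leave the basic problem open.

\begin{problem}\label{prob}
Determine $d(k,\kappa)$ for all $k$ and $\kappa$.
\end{problem}

As reported in \cite{Per}, de Vries has proposed a conjectural answer for $q=2$. We solve Problem \ref{prob} for every prime $q$. The answer, Theorem \ref{main}, is an explicit recursion on the digits of $k-2$ that involves no linear algebra. For example, let $q=5$ and $k=21$. Then ten slopes are infinite and the others are
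\begin{equation}\label{example}
0,\ 1,\ 2,\ 5,\ 6,\ 7,\ 7,\ 7,\ 9,\ 15.
\end{equation}
For $q=2$ the recursion has a closed solution, Corollary \ref{two}; we have not compared it term by term with de Vries's formulation. We do not solve Problem \ref{prob} when $q$ is not prime.

The part of our argument that is valid for all $q$ settles the following statements from \cite{BV2}. Here $S_{k,l}$ denotes cusp forms of weight $k$ and type $l$.

\begin{conj}\label{conj}
For all $k$ and $l$, the Hecke operator $T_t$ is injective on $S_{k,l}(\GL_2(A))$, and $S_{k,l}(\Gamma_0(t))$ is the direct sum of its old and new subspaces.
\end{conj}

Bandini and Valentino proved this when the level one space has dimension at most one, and Dalal and Kumar \cite{DK} treated dimension two. De Vries \cite{dV} obtained the decomposition under a hypothesis on the multiplicities of Hecke eigenvalues. We know of no earlier proof in all weights; ours is Theorem \ref{bv}.

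Our strategy has a loose parallel in \cite{CCY}. There a problem that does not close up under the natural operator is placed in a sequence of twisted $U$-operators, and the induction is carried by $2\times2$ minors rather than by coefficients. Here the twist is a representation of $\GL_2(\F_q)$, which changes each time a digit is removed from the weight. The induction carries the ranks of all corner submatrices, that is, the pattern of nonvanishing minors of every size. No theorem of \cite{CCY} is used.

Three ideas are taken from Hattori \cite{Ha2}: passing to Jordan--H\"older factors, using their self-duality, and applying a variant of \cite[Lemma 5]{BC}. We redo these steps in the form we need, which recovers his half-integrality theorem in level $t$. Lemma \ref{split} reflects the relation between oldforms and newforms that underlies \cite{BP,LTXZ}.

Section \ref{sec-pre} introduces the twisted operators and expresses their slopes through two filtrations. Section \ref{sec-digit} compares these filtrations for a single digit, using a determinant from the Appendix. The main theorems are proved in Section \ref{sec-main}.

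\section{Preliminaries}\label{sec-pre}

We write $\F=\F_q$, $G=\GL_2(\F)$ and $n=k-2$. A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$. A polynomial in $Z^{1/2}$ \emph{lists} the multiset of its exponents, counted with their coefficients. Vectors in $\F^2$ are rows, $e_1,e_2$ is the standard basis, and $G$ acts on functions by $(g\phi)(v)=\phi(vg)$.

Let $V(\lambda)$ be the space of forms of degree $\lambda$ in $w=(X,Y)$, with basis $x_j=X^jY^{\lambda-j}$. Write $j\preceq\lambda$ if no base-$p$ digit of $j$ exceeds the corresponding digit of $\lambda$. Let $L(\lambda)$ be the span of the $x_j$ with $j\preceq\lambda$. If $\lambda=\sum c_mp^m$ in base $p$, then $L(\lambda)$ is the tensor product of the spaces $V(c_m)$ in the variables $X^{p^m},Y^{p^m}$. By Steinberg's theorem it is a simple module for the algebraic group $\GL_2$. For this and the other standard facts on representations used below, see \cite{Gl,Hu}.

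By \cite{BV1} (see also \cite{Ha1}), $S_k(\Gamma_1(t))$ has a basis $\mathbf c_0,\dots,\mathbf c_n$ in which $U$ has matrix $(B_{ij}t^j)$. Here $B_{ij}=0$ unless $i\equiv j\pmod{q-1}$, and in that case
\begin{equation}\label{matrix}
B_{ij}=(-1)^j\binom{n-i}{j}-\binom{n-i}{j-i}+\delta_{ij}.
\end{equation}
For a form $f$ of any degree put $\tau f=f(tX,Y)$ and
\begin{equation}\label{B}
Bf=\sum_{b\in\F}f(X,Y-bX)-\sum_{b\in\F^\times}f(Y/b,\,Y-bX).
\end{equation}
All substitutions in \eqref{B} have determinant $1$. The binomial theorem gives $Bx_i=\sum_jB_{ij}x_j$ in $V(n)$. So $U$ and $\tau B|_{V(n)}$ have transposed matrices.

\begin{definition}
For $1\le s\le q-1$, the \emph{class $s$} of $V(\lambda)$ or $L(\lambda)$ is the span of its monomials $x_j$ with $2j-\lambda\equiv s\pmod{q-1}$. Let $U^{(s)}_\lambda$ be the restriction of $\tau B$ to the class $s$ of $L(\lambda)$.

Put $H(-1)=\emptyset$ and $H(0)=\{0\}$. For $n=pn'+r>0$ with $0\le r\le p-1$, put
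\[
H(n)=\begin{cases}
pH(n')\cup\bigl(r+1+pH(n'-1)\bigr),&r\le p-2,\\
pH(n'),&r=p-1.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{JH}
The composition factors of $V(n)$ are the modules $\det^h\otimes L(n-2h)$ with $h\in H(n)$, each occurring once. The eigenvalues of $\tau B$ on the class $s$ of $V(n)$ are those of the operators $t^hU^{(s)}_{n-2h}$, $h\in H(n)$.
\end{lemma}

\begin{proof}
The first statement follows by induction from the identity of characters
\[
\sum_{j=0}^nx^j=\sum_{j=0}^rx^j\sum_{i=0}^{n'}x^{pi}+x^{r+1}\sum_{j=0}^{p-2-r}x^j\sum_{i=0}^{n'-1}x^{pi}.
\]
The operator $\tau B$ is a linear combination of elements of $\GL_2(\F(t))$, so it preserves a composition series. The classes are eigenspaces of the diagonal torus of $\SL_2(\F)$. Finally, $\det\tau=t$.
\end{proof}

\begin{lemma}\label{minors}
Let $C=(C_{ij})$ be a matrix over $\F$ with rows and columns indexed by the same finite set of integers. Let $\Pi$ be a set of index pairs such that, for all $i,j$,
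\[
\operatorname{rank}(C_{i'j'})_{i'\le i,\,j'\le j}=\#\{(i',j')\in\Pi:\ i'\le i,\ j'\le j\}.
\]
If $\Pi$ is stable under $(i,j)\mapsto(j,i)$, then the finite slopes of $(C_{ij}t^j)$ are the numbers $(i+j)/2$ with $(i,j)\in\Pi$.
\end{lemma}

\begin{proof}
Gaussian elimination gives $C=C_-QC_+$, where $C_-$ and $C_+$ are lower and upper unitriangular and $Q$ has at most one nonzero entry in each row and column. The corner ranks of $C$ and $Q$ agree, so $Q$ has support $\Pi$.

Let $\rho=\operatorname{diag}(t^{j/2})$. Then $\rho Q\rho=Q\Lambda$, where $\Lambda$ is diagonal, with $\Lambda_{jj}=t^{(i+j)/2}$ if $(i,j)\in\Pi$ and with all other entries zero. Hence $C\rho^2$ is similar to $Q'\Lambda$, where
\[
Q'=(\rho^{-1}C_+\rho)(\rho C_-\rho^{-1})Q\equiv Q\pmod{t^{1/2}}.
\]
The principal minor of $Q'\Lambda$ on a set $I$ is $\det Q'_{I,I}\prod_{j\in I}\Lambda_{jj}$. Thus the Newton polygon of $Q'\Lambda$ is on or above that of $\Lambda$, and is no longer.

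At a vertex of the polygon of $\Lambda$, exactly one set $I$ minimizes the valuation of $\prod_{j\in I}\Lambda_{jj}$. It consists of all $j$ for which $\Lambda_{jj}$ has valuation at most a given bound. By symmetry, a pair in $\Pi$ has both entries in $I$ or neither. So $Q_{I,I}$ is invertible and $\det Q'_{I,I}$ is a unit. The two polygons therefore coincide.
\end{proof}

We now introduce the twists. Let $I_r$ be the space of functions $\phi:\F^2\setminus\{0\}\to\F$ with $\phi(av)=a^r\phi(v)$ for $a\in\F^\times$. It has dimension $q+1$ and depends only on $r$ modulo $q-1$. For $0\le s\le q-1$ define the $G$-map
\[
R_s:I_{-s}\otimes{\det}^s\to I_s,\qquad
(R_s\phi)(v')=\sum_{[v]\in\mathbb P^1(\F)}\phi(v)\det(v,v')^s,
\]
where $0^0=1$, and let $\sigma_s$ be its image. The maps $R_0$ and $-R_{q-1}$ are complementary projections, so $I_0=\sigma_0\oplus\sigma_{q-1}$ and $\sigma_0$ consists of the constants.

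Let $\St\cong\sigma_{q-1}$ be the module of divisors of degree zero on $\mathbb P^1(\F)$. It is absolutely simple, projective and self-dual for $\SL_2(\F)$. Hence
\[
\M(\Theta)=\operatorname{Hom}_{\SL_2(\F)}(\St,\Theta)
\]
is an exact functor, and $\dim\M(\Theta)$ is the multiplicity of $\St$ in $\Theta$. This functor ignores twists by $\det$.

Let $W$ be $V(\lambda)$ or $L(\lambda)$. We view an element of $W\otimes I_r$ as a function $\Phi(w;v)$ which is a form in $w$ for each $v$. Put
\[
\Fil^j(W\otimes I_r)=\{\Phi:\ \det(w,v)^j\text{ divides }\Phi(w;v)\text{ for every }v\}.
\]
This is a decreasing filtration by $G$-submodules. The module $W\otimes\sigma_s$ inherits a filtration $\Fs$ as a submodule of $W\otimes I_s$, and a filtration $\Fq$ as a quotient of $W\otimes I_{-s}$. We use the same names after applying $\M$.

A basis is \emph{adapted} to a filtration if each step is spanned by basis vectors. Any two finite filtrations of a vector space have a common adapted basis.

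\begin{definition}\label{defP}
For two decreasing filtrations $F,F'$ of $\M(L(\lambda)\otimes\Theta)$ put
\[
P(F,F')=\sum_\beta Z^{(\lambda+\deg_F\beta-\deg_{F'}\beta)/2},
\]
where $\beta$ runs over a common adapted basis. For $\Theta=\sigma_s$, $0\le s\le q-1$, put
\begin{gather*}
P_s(\lambda)=P(\Fs,\Fq),\qquad N_s(\lambda)=P_s(\lambda)|_{Z=1},\\
P_s^*(\lambda)=P(\Fq,\Fs)=Z^\lambda\,P_s(\lambda)|_{Z\mapsto 1/Z}.
\end{gather*}
\end{definition}

Note that $P(\Fs,\Fs)=P(\Fq,\Fq)=N_s(\lambda)Z^{\lambda/2}$.

\begin{lemma}\label{dual}
The module $L(\lambda)\otimes\sigma_s$ has a perfect pairing, $G$-invariant up to the factor $\det^{\lambda+s}$, under which $\Fs^j$ and $\Fq^{\lambda+1-j}$ are each other's annihilators. In an adapted basis of $\M(L(\lambda)\otimes\sigma_s)$, the pairs of degrees $(j,j')$ and $(\lambda-j',\lambda-j)$ occur equally often.
\end{lemma}

\begin{proof}
The invariant pairings on the $V(c_m)$ give a perfect pairing on $L(\lambda)$ in which $x_i$ pairs only with $x_{\lambda-i}$. Summing over $[v]$ gives a perfect pairing between $L(\lambda)\otimes I_s$ and $L(\lambda)\otimes I_{-s}$, for which $\Fil^j$ and $\Fil^{\lambda+1-j}$ are mutual annihilators.

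The map $R_s$ is self-adjoint up to sign. So $(\Phi,R_s\Psi)\mapsto\langle\Phi,\Psi\rangle$ is a well-defined perfect pairing on $L(\lambda)\otimes\sigma_s$, symmetric or antisymmetric, with the stated property. The bigraded pieces of degrees $(j,j')$ and $(\lambda-j',\lambda-j)$ are then dual, so they contain $\St$ equally often.
\end{proof}

\begin{lemma}\label{slopes}
Let $1\le s\le q-1$, and let $W$ be $V(\lambda)$ or $L(\lambda)$. The class $s$ of $W$ has dimension $\dim\M(W\otimes I_s)$, and $B$ has rank $\dim\M(W\otimes\sigma_s)$ on it. The finite slopes of $U^{(s)}_\lambda$ are listed by $P_s(\lambda)$.
\end{lemma}

\begin{proof}
For $\psi\in\M(W\otimes I_r)$ and $i=1,2$, put $\ev_i\psi=\psi([e_2]-[e_1])(w;e_i)\in W$. If $f=\ev_1\psi$, equivariance gives
\begin{equation}\label{psi}
\psi([y]-[v])(w;v)=f\bigl(\det(w,y),\det(v,w)\bigr)\qquad\text{when }\det(v,y)=1.
\end{equation}
For fixed $v$, the divisors $[y]-[v]$ form a basis of $\St$. So \eqref{psi} determines $\psi$, and it defines an element of $\M(W\otimes I_r)$ exactly when $f$ involves only monomials $x_i$ with $\lambda-2i\equiv r\pmod{q-1}$. It also shows that $\psi\in\Fil^j$ if and only if $Y^j\mid f$, and that $\ev_2\psi=-f(Y,-X)$.

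Thus $\ev_1$ identifies $\M(W\otimes I_{-s})$ with the class $s$, and takes $\Fil^{\lambda-i}$ to the span of the $x_{i'}$ with $i'\le i$. Likewise $\ev_2$ identifies $\M(W\otimes I_s)$ with the class $s$, and takes $\Fil^j$ to the span of the $x_{j'}$ with $j'\ge j$.

Let $\psi\in\M(W\otimes I_{-s})$, $f=\ev_1\psi$ and $v_b=(1,b)$. Since $s\ge1$ and $\det(v_b,e_2)=1$,
\[
\ev_2(R_s\psi)=\sum_{b\in\F}\psi([e_2]-[v_b])(w;v_b)-\sum_{b\in\F^\times}\psi([e_1]-[v_b])(w;v_b).
\]
Apply \eqref{psi} with $y=e_2$ in the first sum and $y=-e_1/b$ in the second. The result is $Bf$. Hence $B=\ev_2\circ R_s\circ\ev_1^{-1}$ on the class $s$, which gives its rank.

Now let $W=L(\lambda)$. The corner $i'\le i$, $j'\le j$ of the matrix of $B$ has rank
\[
\dim\Fq^{\lambda-i}\big/\bigl(\Fq^{\lambda-i}\cap\Fs^{j+1}\bigr),
\]
computed in $\M(W\otimes\sigma_s)$. So the set $\Pi$ of Lemma \ref{minors} consists of the pairs $(\lambda-\deg_{\Fq}\beta,\deg_{\Fs}\beta)$. It is symmetric by Lemma \ref{dual}, and Lemma \ref{minors} finishes the proof.
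\end{proof}

\section{One-digit relations}\label{sec-digit}

In this section $q=p$. The simple $G$-modules are the $V(r)\otimes\det^a$ with $0\le r\le p-1$ and $a$ modulo $p-1$. They are absolutely simple and pairwise non-isomorphic, and $\sigma_r=V(r)$. For $1\le r\le p-2$ there is a nonsplit exact sequence
\begin{equation}\label{ps}
0\to V(r)\to I_r\to V(p-1-r)\otimes{\det}^r\to0.
\end{equation}
In particular, every composition factor of $I_r\otimes\det^a$ determines the unordered pair $\{a,a+r\}$ modulo $p-1$; this also holds for $r\equiv0$. Up to twist, $\sigma_r$ embeds in $I_r$, and is a quotient of $I_{-r}$, in only one way up to a scalar.

Fix $1\le c\le p-1$ and $0\le s\le p-2$, and put
\[
u=c+s-p+1,\qquad E=V(c)\otimes\sigma_s,\qquad F^a=\Fs^aE,\qquad F_b=\Fq^{c-b}E.
\]
Note that $u<c$ and $u\le s$. Dividing by $\det(w,v)^a$ and setting $w=v$ gives
\begin{equation}\label{graded}
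\Fil^a(V(c)\otimes I_r)\big/\Fil^{a+1}(V(c)\otimes I_r)\cong I_{r+c-2a}\otimes{\det}^a\qquad(0\le a\le c).
\end{equation}
Hence $\gr^a=F^a/F^{a+1}$ is a submodule of $J_a$, and $\gr_b=F_b/F_{b-1}$ is a quotient of $J'_b$, where
\[
J_a=I_{c+s-2a}\otimes{\det}^a,\qquad J'_b=I_{2b-c-s}\otimes{\det}^{c+s-b}.
\]
Both $J_a$ and $J'_a$ belong to the pair $\{a,u-a\}$. If $c+s-2a\not\equiv0\pmod{p-1}$, they have the same two factors in opposite order and are not isomorphic.

\begin{lemma}\label{gr}
For $0\le a<u$ we have $\gr^a=J_a$ and $\gr_a=J'_a$. For $\max(u,0)\le a\le\min(c,s)$, both $\gr^a$ and $\gr_a$ are isomorphic to $V(c+s-2a)\otimes\det^a$. All other graded pieces vanish.
\end{lemma}

\begin{proof}
By Lemma \ref{dual} it suffices to treat $\gr^a$. View $E$ as the space of forms of bidegree $(c,s)$ in $(w,v)$, and let $E^a\subset F^a$ consist of the multiples of $\det(w,v)^a$. Restriction to the diagonal gives
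\[
E^a/E^{a+1}\cong V(c+s-2a)\otimes{\det}^a\qquad(0\le a\le\min(c,s)).
\]
The map from this quotient to $J_a$ is evaluation at rational points. Its kernel consists of the multiples of $X^pY-XY^p$. So the map is injective if $c+s-2a\le p$, and surjective if $c+s-2a\ge p$.

In particular, if $a\ge\max(u,0)$ and $F^a=E^a$, then $F^{a+1}=E^{a+1}$. This proves the lemma for $u\le0$. For $u>0$ it remains to show that $\gr^a=J_a$ for $a<u$ and that $F^u=E^u$.

For $a<u/2$ the evaluation map is onto, with kernel $V(u-2a-2)\otimes\det^{a+1}$, where $V(-1)=0$. For $u/2\le a'<u$ it is injective, with cokernel $V(2a'-u)\otimes\det^{u-a'}$. The nonzero kernels match the cokernels under $a'=u-a-1$. Therefore $E/E^u$ has the same composition factors as $\bigoplus_{a<u}J_a$.

Let $0<a<u$. A factor of $J_a$ can occur in $J_b$, $0\le b\le c$, only for $b\in\{a,u-a\}$. We have just seen that $E$ contains all the factors of these one or two modules, with multiplicity. This forces $\gr^a=J_a$. Also $\gr^0=J_0$, because evaluation is onto. So $E/F^u$ and $E/E^u$ both have dimension $u(p+1)$, and $F^u=E^u$.
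\end{proof}

Define the bigraded pieces
\[
\Theta(a,b)=(F^a\cap F_b)\big/\bigl(F^{a+1}\cap F_b+F^a\cap F_{b-1}\bigr).
\]
Each is a subquotient both of $J_a$ and of $J'_b$. The module $\gr^a$ is filtered by the $\Theta(a,b)$, with the smallest $b$ giving a submodule. The module $\gr_b$ is filtered by the $\Theta(a,b)$, with the smallest $a$ giving a quotient.

\begin{lemma}\label{bigr}
Up to twists by $\det$, the nonzero $\Theta(a,b)$ are as follows.
\begin{enumerate}
\item Let $0\le a\le\min(c,s)$, with $a>u$ or $a=u=0$. Then $\Theta(a,a)\cong\sigma_{c+s-2a}$ is a submodule of $J_a$ and a quotient of $J'_a$.
\item Let $0\le a<u/2$, $r=u-2a$ and $\bar a=u-a$. Then there are the following pieces, the last one only if $a>0$.
\[
\begin{array}{c|c|c|c}
\text{piece}&\text{module}&\text{in }J&\text{in }J'\\ \hline
\Theta(a,a)&\sigma_r&\text{submodule}&\text{quotient}\\
\Theta(a,\bar a)&\sigma_{p-1-r}&\text{quotient}&\text{quotient}\\
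\Theta(\bar a,a)&\sigma_{p-1-r}&\text{submodule}&\text{submodule}\\
\Theta(\bar a,\bar a)&\sigma_r&\text{quotient}&\text{submodule}
\end{array}
\]
\item Let $a=u/2>0$. Then $\Theta(a,a)$ is all of $J_a$ and all of $J'_a$. The resulting automorphism of $I_0$ is not a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Theta(a,b)\ne0$, then $0\le a,b\le\min(c,s)\le p-2$, and $b\equiv a$ or $b\equiv u-a$ modulo $p-1$. The value $b=c+s-a$ is in range only when it equals $a$. Hence $b=a$ or $b=u-a$. With Lemma \ref{gr}, this proves (1) and the first assertion of (3).

In case (2) we have $1\le r\le p-2$. The piece $\Theta(a,a)$ is a submodule of $J_a$ and a quotient of $J'_a\not\cong J_a$. By \eqref{ps} it is either zero or the simple submodule of $J_a$. Lemma \ref{det} in the Appendix gives an element of $F^a\cap F_a$ with nonzero class in $J_a$, so it is not zero.

It follows that $\Theta(a,\bar a)$ is the simple quotient of $J_a$, and that $\Theta(\bar a,a)$ is the simple submodule of $J'_a$. The first is also a quotient of $\gr_{\bar a}$, and the second is a submodule of $\gr^{\bar a}$. If $a=0$, these two graded pieces are simple and nothing is left. If $a>0$, they are $J'_{\bar a}$ and $J_{\bar a}$, and what is left is $\Theta(\bar a,\bar a)$, as stated.

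In case (3), Lemma \ref{det} gives an element whose class vanishes at $e_2$ in $J'_a$ but not in $J_a$. So the automorphism is not a scalar.
\end{proof}

\section{The slopes, and Bandini and Valentino's conjecture}\label{sec-main}

For any $q$, put
\[
D(\lambda)=\#\{j\preceq\lambda:\ 2j\equiv\lambda\!\!\pmod{q-1}\}.
\]
By Lemma \ref{slopes}, $D(\lambda)=\dim\M(L(\lambda)\otimes I_0)=N_0(\lambda)+N_{q-1}(\lambda)$.

\begin{lemma}\label{split}
Let $q$ be arbitrary and $\lambda\ge0$. Every exponent in $P_0(\lambda)$ is less than $\lambda/2$, and
\begin{equation}\label{stein}
P_{q-1}(\lambda)=P_0(\lambda)+\bigl(D(\lambda)-2N_0(\lambda)\bigr)Z^{\lambda/2}.
\end{equation}
If $\varphi$ is a nonscalar automorphism of $I_0$, then on $\M(L(\lambda)\otimes I_0)$ we have
\begin{equation}\label{phi}
P(\Fil,\varphi\Fil)=P_{q-1}(\lambda)+P_0^*(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Write $M=\M(L(\lambda)\otimes I_0)=M_0\oplus M_1$ according to $I_0=\sigma_0\oplus\sigma_{q-1}$. If $\lambda=0$, then $M_0=0$ and $\dim M_1=1$, and the claims are clear. Otherwise write $\lambda=\mu+cp^m$ with $0\le\mu<p^m$ and $1\le c\le p-1$.

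An element of $L(\lambda)$ that vanishes to order greater than $\mu$ at a rational point lies in the tensor product of $L(\mu)$ with the subspace of $L(cp^m)$ vanishing at that point. A nonzero form of degree $c$ cannot have $q+1$ zeros. Hence $\Fs^{\mu+1}M_0=0$, and Lemma \ref{dual} gives $\Fq^{\lambda-\mu}M_0=M_0$.

Take a basis $\alpha_i$ of $M_0$ adapted to $\Fs$ and $\Fq$, with degrees $j_i$ and $j'_i$. Then
\[
j_i\le\mu<\lambda-\mu\le j_i'.
\]
This proves the first claim.

Choose $\beta_i\in\Fil^{j_i'}M$ with $M_0$-component $\alpha_i$. The classes of the $\alpha_i$ and $\beta_i$ in the associated graded space of $M$ are independent. Complete them by vectors $\gamma$ to a basis adapted to $\Fil$. The $M_0$-component of such a $\gamma$ is a combination of those $\alpha_i$ with $j_i'\ge\deg\gamma$. Subtracting the same combination of the $\beta_i$, we may assume that every $\gamma$ lies in $M_1$.

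The vectors $\beta_i-\alpha_i$ and $\gamma$ now form a basis of $M_1$ adapted to $\Fs$ and $\Fq$. The former have degrees $(j_i,j_i')$, and the $D(\lambda)-2N_0(\lambda)$ vectors $\gamma$ have equal degrees. This is \eqref{stein}.

Scale $\varphi$ so that it acts by $1$ on $M_1$ and by $\nu\ne1$ on $M_0$. Then $\varphi\beta_i=\beta_i+(\nu-1)\alpha_i$. So the vectors $\beta_i$, $\varphi\beta_i$, $\gamma$ form a basis adapted to $\Fil$ and $\varphi\Fil$. The degrees of $\beta_i$ are $(j_i',j_i)$, those of $\varphi\beta_i$ are $(j_i,j_i')$, and those of $\gamma$ are equal. Together with \eqref{stein}, this gives \eqref{phi}.
\end{proof}

\begin{lemma}\label{rec}
Let $q=p$ and $\lambda=\mu+cp^m$, where $0\le\mu<p^m$ and $1\le c\le p-1$. For $0\le s\le p-2$ put $u=c+s-p+1$. Then
\begin{equation}\label{recursion}
\begin{aligned}
P_s(\lambda)={}&\sum_{0\le a<u/2}\Bigl(Z^{ap^m}P_{u-2a}(\mu)+2N_{p-1-u+2a}(\mu)\,Z^{(\mu+up^m)/2}\Bigr)\\
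&+\sum_{u/2\le a<u}Z^{ap^m}P^*_{2a-u}(\mu)
+\sum_{\substack{0\le a\le\min(c,s)\\ a=u/2\ \text{or}\ a>u}}Z^{ap^m}P_{c+s-2a}(\mu),
\end{aligned}
\end{equation}
where $a$ runs over integers.
\end{lemma}

\begin{proof}
Frobenius is trivial on $\F_p$, so $L(\lambda)\cong L(\mu)\otimes V(c)$ as $G$-modules, with $x_{j+ap^m}$ corresponding to $x_j\otimes x_a$. Hence
\[
\Fil^{ap^m}(L(\lambda)\otimes I_r)=L(\mu)\otimes\Fil^a(V(c)\otimes I_r).
\]
For $0\le j<p^m$, the step $\Fil^{ap^m+j}$ is the preimage of $\Fil^j(L(\mu)\otimes I_{r+c-2a})$ under \eqref{graded}. Thus the filtrations $\Fs$ and $\Fq$ of $\M(L(\mu)\otimes E)$ refine the filtrations that come from $F^a$ and $F_b$.

Choose a basis adapted to both. Since $\M(L(\mu)\otimes\,\cdot\,)$ is exact, this basis breaks up into bases of the spaces $\M(L(\mu)\otimes\Theta(a,b))$. Each of these is adapted to the two filtrations inherited from $L(\mu)\otimes J_a$ and $L(\mu)\otimes J'_b$. Let $P_{a,b}$ be the polynomial of Definition \ref{defP} for that pair of filtrations. A vector with degrees $(j,j')$ there has degrees $(ap^m+j,\,(c-b)p^m+j')$ in the whole space. So
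\[
P_s(\lambda)=\sum_{a,b}Z^{(a+b)p^m/2}P_{a,b}.
\]

We read off $P_{a,b}$ from Lemma \ref{bigr}. Case (1) gives $P_{c+s-2a}(\mu)$. The four rows of case (2) give
\[
P_r(\mu),\qquad N_{p-1-r}(\mu)Z^{\mu/2},\qquad N_{p-1-r}(\mu)Z^{\mu/2},\qquad P_r^*(\mu).
\]
Case (3) gives $P_{p-1}(\mu)+P_0^*(\mu)$, by \eqref{phi}. Adding these terms proves \eqref{recursion}.
\end{proof}

\begin{theorem}\label{main}
Let $q=p$ be prime. For every $k\ge2$,
\[
\sum_{\kappa<\infty}d(k,\kappa)Z^\kappa=\sum_{h\in H(k-2)}Z^h\sum_{s=1}^{p-1}P_s(k-2-2h).
\]
The polynomials $P_s(\lambda)$ are determined by the initial values
\[
P_{p-1}(0)=1,\qquad P_s(0)=0\quad(0\le s\le p-2),
\]
by \eqref{recursion} for $s\le p-2$, and by \eqref{stein} for $s=p-1$.
\end{theorem}

\begin{proof}
The formula follows from Lemmas \ref{JH} and \ref{slopes}. The initial values hold because $\sigma_s$ is simple and is isomorphic to $\St$ only for $s=p-1$. Each use of \eqref{recursion} removes the leading digit of $\lambda$, so the recursion terminates.
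\end{proof}

To recover \eqref{example}, note that $H(19)=\{0\}$ and $19=4+3\cdot5$. We have $P_0(4)=1$, $P_2(4)=Z$ and $P_4(4)=1+Z^2$. Then $P_2(19)=P_4(19)=0$, while
\[
P_1(19)=1+Z^2+Z^6,\qquad P_3(19)=Z+Z^5+3Z^7+Z^9+Z^{15}.
\]

\begin{corollary}\label{two}
Let $q=2$. For each $h\in H(k-2)$ write $k-2-2h=2^{m_1}+\cdots+2^{m_r}$ with $m_1<\cdots<m_r$. As $h$ varies, the finite slopes in weight $k$ are the numbers
\[
h+\tfrac12\bigl(2^{m_1}+\cdots+2^{m_i}\bigr)\qquad(0\le i\le r),
\]
each taken $\frac13\bigl(2^i+2(-1)^i\bigr)$ times.
\end{corollary}

\begin{proof}
Here \eqref{recursion} reads $P_0(\lambda)=P_1(\mu)$. If $\lambda$ has $r$ nonzero digits, then $D(\lambda)=2^r$, and induction gives $N_0(\lambda)=(2^r-(-1)^r)/3$. By \eqref{stein},
\[
P_1(\lambda)=P_1(\mu)+\tfrac13\bigl(2^r+2(-1)^r\bigr)Z^{\lambda/2}.
\]
Iterating this and applying Theorem \ref{main} gives the result.
\end{proof}

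We return to arbitrary $q$. Let $S=\bigoplus_lS_{k,l}(\Gamma_0(t))$ and $S_1=\bigoplus_lS_{k,l}(\GL_2(A))$, and normalize the Hecke operator $T_t$ as
\[
(Tf)(z)=(Uf)(z)+t^{k-1}f(tz).
\]
We use the following facts from \cite{BV2}. The space $S$ is spanned by the $\mathbf c_j$ with $2j\equiv n\pmod{q-1}$. The trace $\Tr$ is a projection of $S$ onto $S_1$. A rescaling $\omega$ of the Fricke operator satisfies
\[
\omega^2=t^n,\qquad U=(\Tr-1)\omega,\qquad T=\Tr\,\omega\ \text{ on }S_1.
\]
The old subspace is the direct sum $S^{\rm old}=S_1\oplus\omega S_1$, and the new subspace is $S^{\rm new}=\ker\Tr\cap\ker(\Tr\,\omega)$. All these operators preserve the type.

\begin{theorem}\label{bv}
For every $q$ and every $k\ge2$, the slopes of $T$ on $S_1$ are listed by
\[
\sum_{h\in H(k-2)}Z^hP_0(k-2-2h).
\]
They are all finite and less than $(k-2)/2$, and Conjecture \ref{conj} is true.
\end{theorem}

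\begin{proof}
Let $d=\dim S_1$. The rank of $U$ on $S$ is $\dim S-d$. By Lemmas \ref{JH} and \ref{slopes} and the exactness of $\M$, this rank also equals $\sum_hN_{q-1}(n-2h)$. Since $\dim S=\sum_hD(n-2h)$, we get $d=\sum_hN_0(n-2h)$. By the same two lemmas and \eqref{stein}, the finite slopes of $U$ on $S$ are listed by
\begin{equation}\label{list}
\sum_hZ^hP_0(n-2h)+(\dim S-2d)Z^{n/2}.
\end{equation}

For $f\in S_1$ we have $Uf=Tf-\omega f$ and $U\omega f=0$. So the eigenvalues of $U$ on $S^{\rm old}$ are those of $T$ together with $d$ zeros. On $S/S^{\rm old}$ we have $U=-\omega$, which contributes $\dim S-2d$ slopes equal to $n/2$.

Comparing with \eqref{list}, the finite slopes of $T$ are listed by $\sum_hZ^hP_0(n-2h)$. There are $d$ of them, so $T$ is injective. They are less than $n/2$ by Lemma \ref{split}.

Finally, $S^{\rm new}$ is stable under $\omega$, has dimension at least $\dim S-2d$, and $U=-\omega$ on it. All slopes on $S^{\rm new}$ equal $n/2$, and no slope on $S^{\rm old}$ does. Hence $S=S^{\rm old}\oplus S^{\rm new}$.
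\end{proof}

\appendix
\section{The fundamental determinant}

We keep the notation of Section \ref{sec-digit}. The Hankel matrix below is a classical one, a moment matrix for Jacobi polynomials; we need only its invertibility modulo $p$.

\begin{lemma}\label{det}
Let $u>0$ and $0\le a\le u/2$. There is an element $\Psi\in\Fil^{c-a}(V(c)\otimes I_{-s})$ with $\Psi(w;e_2)=0$ such that $R_s\Psi$ lies in $F^a$ and has nonzero class in $J_a$. If $a=u/2$, this class is nonzero at $e_2$.
\end{lemma}

\begin{proof}
Recall that $2a\le u<c\le p-1$. Put $\theta_i=(u-i)!/(c-i)!\in\F_p$ for $0\le i\le u$. We first show that the matrix $(\theta_{i+j})_{0\le i,j\le a}$ is invertible. We have
\[
\theta_{i+j}=\frac{(u-i-a)!}{(c-i)!}\,g_j(i),\qquad
g_j(x)=\prod_{0\le l<j}(c-x-l)\prod_{j\le l<a}(u-x-l).
\]
Now $g_j(c-i)=0$ for $i<j$. Also $g_j(c-j)\ne0$, because $1\le c-u+l-j\le p-1$ for $j\le l<a$. So $g_0,\dots,g_a$ form a basis of the polynomials of degree at most $a$, and the matrix $(g_j(i))_{0\le i,j\le a}$ is invertible.

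For $0\le j\le a$, let $\Psi_j$ vanish on the lines $[e_1]$ and $[e_2]$, and for $\eta\in\F_p^\times$ put
\[
\Psi_j(w;(\eta,1))=(-1)^s\eta^{j-a}(X-\eta Y)^{c-j}Y^j.
\]
Then $\Psi_j\in\Fil^{c-a}$. Write $\Phi_j=R_s\Psi_j$. At $v=e_1$,
\[
\Phi_j(w;e_1)=\sum_{\eta\ne0}\eta^{j-a}(X-\eta Y)^{c-j}Y^j.
\]
The coefficient of $X^{c-i}Y^i$ is a multiple of $\sum_{\eta\neq0}\eta^{i-a}$, which is zero for $i<a$. So $\Phi_j$ vanishes to order at least $a$ at $e_1$.

At the other rational points put $w=(z,1)$ and $v=(\xi,1)$. Then
\[
\Phi_j=\sum_{\eta\ne0}\eta^{j-a}(z-\eta)^{c-j}(\xi-\eta)^s.
\]
Let $i\le a$ and $i+j<u$. On $\F_p$ we have $(\xi-\eta)^{c+s-i-j}=(\xi-\eta)^{u-i-j}$. Expanding and summing over $\eta$ leaves only the term with $\eta^0$, so
\begin{equation}\label{der}
\partial_z^i\Phi_j\big|_{z=\xi}=\frac{\xi^{u-i-a}}{(u-i-a)!}\;\theta_{i+j}\,\varepsilon_j,
\qquad \varepsilon_j=(-1)^{a-j+1}\frac{(c-j)!}{(a-j)!}\ne0.
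\end{equation}
The only remaining case is $i=j=a=u/2$. There \eqref{der} still holds at $\xi=0$, since $\sum_{\eta\ne0}(-\eta)^{p-1}=-1$.

Choose $y_0,\dots,y_a\in\F_p$ with $\sum_j\theta_{i+j}\varepsilon_jy_j=\delta_{ia}$ for $0\le i\le a$, and let $\Psi=\sum_jy_j\Psi_j$. By \eqref{der}, the derivatives of $R_s\Psi$ of order less than $a$ vanish at $z=\xi$ for every $\xi\in\F_p$. Hence $R_s\Psi\in F^a$. If $a<u/2$, its class in $J_a$ takes the value $\xi^{u-2a}/(a!\,(u-2a)!)$ at $(\xi,1)$, so it is not zero. If $a=u/2$, it takes the value $1/a!$ at $e_2$.
\end{proof}

\end{document}
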